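\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\area}{\mathrm{area}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimally packing a square by squares of consecutive sidelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_n=1^2+2^2+\dots+n^2$, where $n$ is sufficiently large. We prove that the squares of sidelength $1,2,\dots,n$ can be packed into every rectangle of area at least $V_n+n^{24/25}$ whose sides are integers no smaller than $n^{4/3}$. Consequently, the smallest square holding them has sidelength exactly $\lceil\sqrt{V_n}\,\rceil$ for almost all $n$, and at most one more for all large $n$. This answers a question of Gardner for almost all $n$; the previous upper bound was $\sqrt{V_n}+O(n)$. We prove the corresponding results for coverings as well. The argument builds on the snug packings of Tao and McClenagan.
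\end{abstract}

\maketitle

\section{Introduction}
By a \textit{brick} we mean a closed rectangle with integer sidelengths. All bricks and squares have sides parallel to the axes. A collection of bricks \textit{packs} a region if the bricks lie in the region and have disjoint interiors. It \textit{covers} the region if its union contains the region, and it \textit{tiles} the region if it does both. The \textit{error} of a packing or covering is the absolute difference between the area of the region and the sum of the areas of the bricks.

A well-known question, popularized by Gardner in 1966 (see \cite{gardner} and \cite[D5]{cfg}), asks for the least integer $\pack(n)$ such that the squares of sidelength $1,2,\dots,n$ can be packed into a square of sidelength $\pack(n)$. Their total area is
\[V_n=\frac{n(n+1)(2n+1)}{6},\]
so $\pack(n)\geq\lceil\sqrt{V_n}\,\rceil$. Equality can fail: $V_{24}=70^2$, but $\pack(24)=71$ (see \cite{sgall}). Two kinds of partial results are known.

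The first kind is computational. Most values of $\pack(n)$ with $n\leq56$ have been determined \cite[A005842]{oeis}. One can also allow the container to be any brick, and ask for the least possible error $\exc(n)$ of a packing. This is known for $n\leq32$ by work of Huang and Korf \cite{huang-korf}. Pegg and Korf \cite{pegg-korf} list the growth of $\exc(n)$ as an unsolved problem, and observe that it seems to lie between $n/2$ and $2n$.

The second kind is asymptotic. Balogh, D\'osa, Hvattum, Olaj and Tuza \cite{balogh-pack} proved that $\pack(n)\leq\sqrt{V_n}+cn+O(\sqrt n)$ with a constant $c<1$, which corresponds to an error of order $n^{5/2}$. We know of no earlier bound of the form $\sqrt{V_n}+o(n)$. With Szalkai \cite{balogh-cover}, the same authors studied the largest integer $\cov(n)$ such that the squares can cover a square of sidelength $\cov(n)$.

In this paper, we show that the error can be made smaller than the number of squares.

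\begin{theorem}\label{r-main}
Let $n$ be sufficiently large, and let $R_0$ be a brick whose sidelengths are at least $n^{4/3}$.
\begin{enumerate}[(i)]
\item If $\area(R_0)\geq V_n+n^{24/25}$, then the squares of sidelength $1,2,\dots,n$ can pack $R_0$.
\item If $\area(R_0)\leq V_n-n^{24/25}$, then they can cover $R_0$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{r-gardner}
For all but $O(x^{5/6})$ of the integers $n\leq x$,
\[\pack(n)=\big\lceil\sqrt{V_n}\,\big\rceil\qquad\text{and}\qquad\cov(n)=\big\lfloor\sqrt{V_n}\big\rfloor.\]
For every sufficiently large $n$, each of these formulas is correct to within $1$. Moreover, $\exc(n)=O(n^{24/25})$.
\end{cor}

In particular, for large $n$ the suggested bound $\exc(n)\leq2n$ is true and the suggested bound $\exc(n)\geq n/2$ is false. We do not decide between the two possible values of $\pack(n)$ for the exceptional $n$, nor whether $\exc(n)$ can vanish for some $n>1$. The exponents have not been optimized.

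Our starting point is the method by which Tao \cite{tao} and McClenagan \cite{mcclenagan} perfectly pack squares and cubes of sidelength $n^{-t}$. They slide pieces of nearly equal size into a near-lattice formation which is, in McClenagan's term, \textit{snug}: neighbours touch along almost all of their sides. Nearly all of the free space then lies along the boundary of the formation, where it is cut into bricks to be filled by smaller pieces. As in \cite{paulhus}, we also keep one large free brick in reserve.

In those works the sequence of pieces is infinite, so each gap is filled eventually. Our sequence is finite and has very few small squares, and two new ingredients are needed. The first is a snug formation of $K^2$ consecutive squares with no gaps at all. We use it together with a two-row formation which has tiny gaps but tolerates missing sidelengths. The second is a way to tile a leftover brick \textit{exactly} by a few large squares of distinct sidelengths, avoiding any sparse set of sidelengths that have already been used. This ingredient also shows that every large integer is the side of a perfect squared square (Corollary \ref{r-extra}).

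Section \ref{s-lemmas} fixes notation and collects the results that we quote. Section \ref{s-reductions} reduces Theorem \ref{r-main} to a packing step, Proposition \ref{r-round}, and to the exact tiling result, Theorem \ref{r-tile}. These are proved in Sections \ref{s-snug} and \ref{s-tile}, respectively.

\section{Preliminary Lemmas and Notation}\label{s-lemmas}
We write $A\ll B$ or $A=O(B)$ if $|A|\leq CB$ for an absolute constant $C$, and $A\asymp B$ if $A\ll B\ll A$. The \textit{width} $w(R)$ of a brick $R$ is its smaller sidelength. For a collection $\cB$ of bricks, $\area(\cB)$ is the sum of their areas. A brick is \textit{$M$-divisible} if both sidelengths are multiples of $M$. A \textit{squaring} of a rectangle is a tiling by finitely many squares of pairwise distinct sidelengths. It is \textit{integral} if these sidelengths are integers.

The Fibonacci numbers are $F_1=F_2=1$, $F_3=2$, and so on. Recall that $\gcd(F_i,F_j)=F_{\gcd(i,j)}$, and that every positive integer divides some Fibonacci number.

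We will cut the sides of bricks in three ways.

\begin{lemma}\label{r-split}
Let $v$ be a positive integer.
\begin{enumerate}[(i)]
\item If $u\leq v$ is a positive integer, then $v$ is a sum of integers in $[u,2u]$.
\item If $\gcd(\rho,\nu)=1$, $u\geq\nu\geq1$ and $v\geq6\nu u$, then $v$ is a sum of integers in $[u,4u]$ that are congruent to $\rho$ modulo $\nu$.
\item Let $Y$ be even, let $g_1,\dots,g_k\in[Y/2,2Y]$ be pairwise coprime integers with product $h$, and suppose that $2kh\leq v\leq32kh$. Then $v$ is a sum of terms $xh/g_i$, where the $x$ are integers in $[Y/2,Y]$ and each $i$ occurs at most $136$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from division with remainder. For (ii), choose an integer $r\in[v/(3u),v/(2u)]$ with $r\rho\equiv v\pmod\nu$. Write $v$ as a sum of $r$ integers congruent to $\rho$, any two of which differ by at most $\nu$. They lie within $\nu$ of $v/r\in[2u,3u]$.

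For (iii), choose $v_i\in[g_i,2g_i)$ with $v_ih/g_i\equiv v\pmod{g_i}$. Then $v-\sum_iv_ih/g_i=th$ for an integer $0\leq t\leq32k$. Adding at most $32$ copies of $g_i$ to each $v_i$, we obtain $v=\sum_iv_ih/g_i$ with $Y/2\leq v_i\leq68Y$. Now apply (i) to each $v_i$ with $u=Y/2$.
\end{proof}

We quote two results on tilings by squares. The first is due to Sprague \cite{sprague} and to Brooks, Smith, Stone and Tutte \cite[\S9]{bsst}; the rationality is Dehn's theorem \cite{dehn}.

\begin{lemma}\label{r-sprague}
There is an infinite sequence of squarings of the unit square, no two of which have a sidelength in common. All of their sidelengths are rational.
\end{lemma}

The second is due to Kenyon \cite[Theorem 1]{kenyon}. He states it for coprime sides, and the general case follows by scaling.

\begin{lemma}\label{r-kenyon}
An $a\times b$ brick with $a\leq b$ can be tiled by at most $b/a+O(\log a)$ squares of integer sidelength, which need not be distinct.
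\end{lemma}

Finally, we record the familiar device of winding Fibonacci squares around a perfect squared square (see \cite{henle}).

\begin{lemma}\label{r-fibonacci}
For $\sigma\in\{112,139\}$ and $j\geq2$, the $\sigma F_j\times\sigma F_{j+1}$ brick has an integral squaring with at most $j+21$ squares.
\end{lemma}

\begin{proof}
The square of sidelength $\sigma$ has an integral squaring by $21$ or $22$ smaller squares (see \cite{duijvestijn}). To obtain it, place the following squares in turn, each at the leftmost of the highest vacant positions:
\begin{align*}
112&:\ 50,35,27,8,19,15,17,11,6,24,29,25,9,2,7,18,16,42,4,37,33;\\
139&:\ 80,59,21,38,29,28,17,27,7,10,18,20,4,3,32,8,1,31,30,24,2,22.
\end{align*}
The brick is tiled by squares of sidelength $\sigma F_1,\sigma F_2,\dots,\sigma F_j$. Subdivide the first of them as above.
\end{proof}

\section{Initial Reductions}\label{s-reductions}
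Let $n$ be sufficiently large. Fix an odd integer $K\asymp n^{3/20}$, and put
\[\eta=10^{-4},\qquad X=\lfloor n^{5\eta}\rfloor,\qquad n_1=n^{19/20+2\eta}.\]
We place the squares in rounds, starting with the largest. The round that begins at sidelength $s$ deals with the interval $(s-m,s]$, and leaves bricks whose total area is $O(ms^2/J)$. Here
\begin{equation}\label{e-Jm}
(J,m)=\begin{cases}\big(K,\ K^2\lfloor s/(8K^3)\rfloor\big)&\text{if }s>n_1,\\[2pt]
\big(X,\ X^5\lfloor s/X^7\rfloor\big)&\text{if }s\leq n_1.\end{cases}
\end{equation}

\begin{prop}\label{r-round}
Let $s$ be an integer with $n^{3/10}\leq s\leq n$, and let $R$ be a brick with
\begin{equation}\label{e-R}
w(R)\geq s^{4/3},\qquad s^3/100\leq\area(R)\leq4s^3.
\end{equation}
Let $A$ be a set of integers in $(s-m,s]$, which contains all of them if $s>n_1$. Then there are a brick $R'\subseteq R$ with $w(R')\geq s^{4/3}$ and a collection $\cB$ of bricks of width at least $s/2$, with
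\[\area(\cB)\ll ms^2/J,\]
such that $\cB$ and the squares with sidelengths in $A$ together pack the closure of $R\setminus R'$. The error is $0$ if $s>n_1$ and at most $mX^{10}$ if $s\leq n_1$. The same statement holds for coverings.
\end{prop}

The bricks of $\cB$ are filled at once, by means of the following result.

\begin{theorem}\label{r-tile}
Let $0<\varepsilon<1$, and let $L$ be an integer which is sufficiently large depending on $\varepsilon$. Let $B$ be a brick with $w(B)\geq L$, and let $\cF$ be a set of integers with
\begin{equation}\label{e-tile}
|\cF|+\area(B)/L^2\leq L^{1-\varepsilon}.
\end{equation}
Then $B$ has an integral squaring by at most $L^{\varepsilon}\area(B)/L^2$ squares, all with sidelengths in $[L^{1-\varepsilon},2L]\setminus\cF$.
\end{theorem}

We first deduce the results of the introduction from these two statements.

\begin{proof}[Proof of Theorem \ref{r-main}]
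We treat packings and coverings together. At the start of a round we have an integer $s$, a set $\cF\subseteq[1,s]$ and a brick $R\subseteq R_0$ with $w(R)\geq s^{4/3}$. The squares with sidelengths in $(s,n]\cup\cF$ pack, or cover, the closure of $R_0\setminus R$ with some error $\Delta$. Initially $s=n$, $\cF=\emptyset$ and $R=R_0$.

In case (i) we stop if $\area(R)\geq4s^3$, and in case (ii) we stop if $\area(R)\leq s^3/100$. Otherwise we apply Proposition \ref{r-round} to the set $A$ of integers in $(s-m,s]\setminus\cF$. We then tile the bricks of $\cB$ one at a time by Theorem \ref{r-tile}, with
\[\varepsilon=\eta,\qquad L=\lfloor\min(s,n_1)/5\rfloor,\]
each time adding the new sidelengths to $\cF$. These are at most $2L<s-m$, so no square is used twice, and $A$ is the whole interval whenever $s>n_1$. Finally we replace $s$, $R$ and $\cF$ by $s-m$, $R'$ and $\cF\cap[1,s-m]$.

We must check that every step is permitted. Suppose that all steps so far have been. The intervals $(s-m,s]$ of different rounds are disjoint, so
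\begin{equation}\label{e-error}
\Delta\leq n_1X^{10}\leq n^{19/20+52\eta}\leq\tfrac12n^{24/25}.
\end{equation}
Next we bound $\cF$. The sum of $\area(\cB)/L^2$ over all rounds with $s>n_1$ is
\[\ll\frac{n^3}{Kn_1^2}\ll n_1n^{-6\eta}\leq\frac{n_1}{X},\]
while in a round with $s\leq n_1$ we have $\area(\cB)/L^2\ll m/X$. Hence the rounds of the first kind add $O(n^\eta n_1/X)$ elements to $\cF$ in total, and a round of the second kind adds $O(n^\eta m/X)$.

An element added in the round beginning at $s'$ is at least $\min(s',n_1)n^{-\eta}/6$. It can therefore still belong to $\cF$ in the round beginning at $s$ only if $\min(s',n_1)\leq6sn^\eta$. The rounds of the second kind with this property have $\sum m\leq\min(n_1,6sn^\eta)$, and those of the first kind have it only if $n_1\leq6sn^\eta$. Thus, at every moment,
\begin{equation}\label{e-sparse}
|\cF|\ll\min(s,n_1)\,n^{2\eta}/X\ll Ln^{-3\eta}.
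\end{equation}
Since also $\area(\cB)/L^2\ll L/X$, condition \eqref{e-tile} always holds.

Let $U$ be the total area of the unused squares at the start of a round. By \eqref{e-sparse}, we have $s^3/4\leq U\leq s^3$. Comparing areas and using \eqref{e-error} gives
\[\area(R)\geq U+\tfrac12n^{24/25}\quad\text{in case (i)},\qquad\area(R)\leq U-\tfrac12n^{24/25}\quad\text{in case (ii)}.\]
If we do not stop, it follows in both cases that \eqref{e-R} holds and that $4s^3\geq\frac12n^{24/25}$. In particular $s\geq n^{3/10}$, so Proposition \ref{r-round} applies. Since $s$ decreases, the process must stop.

At that point let $R$ be $a\times b$, where $a,b\geq s$. In case (i), $R$ contains a grid of $\lfloor a/s\rfloor\lfloor b/s\rfloor\geq ab/(4s^2)\geq s$ squares of sidelength $s$, and we put each unused square in one of these. In case (ii), $R$ is covered by a grid of at most $9ab/s^2<s/10$ squares of sidelength $s/2$. By \eqref{e-sparse}, at least $s/3$ unused squares have sidelength at least $s/2$, so they can cover $R$.
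\end{proof}

\begin{proof}[Proof of Corollary \ref{r-gardner}]
Put $\phi(t)=\sqrt{t(t+1)(2t+1)/6}$. Since $\phi(n)\asymp n^{3/2}$, Theorem \ref{r-main} and comparison of areas give, for large $n$,
\[\lceil\phi(n)\rceil\leq\pack(n)\leq\lceil\phi(n)+n^{-1/2}\rceil,\qquad\lfloor\phi(n)-n^{-1/2}\rfloor\leq\cov(n)\leq\lfloor\phi(n)\rfloor.\]
So both formulas hold to within $1$, and they hold exactly unless $\phi(n)$ is within $n^{-1/2}$ of an integer. We have $\phi''(t)\asymp t^{-1/2}$ for large $t$. Van der Corput's second derivative test therefore gives
\[\sum_{x<n\leq2x}e^{2\pi ih\phi(n)}\ll h^{1/2}x^{3/4}\qquad(h\geq1).\]
By the Erd\H{o}s--Tur\'an inequality, the number of exceptional $n\in(x,2x]$ is $\ll x^{1/2}+x/H+H^{1/2}x^{3/4}$ for any $H\geq1$ (see \cite{kn} for both tools). Take $H=x^{1/6}$ and sum over dyadic ranges.

For the last claim, let $W=V_n+n^{24/25}$, $u=\lceil\sqrt W\rceil$ and $v=\lfloor\sqrt{u^2-W}\rfloor\ll n^{3/4}$. The $(u-v)\times(u+v)$ brick has area between $W$ and $W+2v+1$, and Theorem \ref{r-main}(i) applies to it.
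\end{proof}

\section{Snug Square-Packing Algorithms}\label{s-snug}
In the formations of \cite{tao,mcclenagan}, a small hole is left wherever four squares meet. The hole disappears if either the vertical edges or the horizontal edges line up there. We make these two alternatives occur in a checkerboard pattern. The resulting conditions are the discrete Cauchy--Riemann equations (compare \cite{bsst,duffin}), and a suitable quadratic solution has consecutive sidelengths.

\begin{lemma}\label{r-array}
Let $K\geq3$ be odd, and let $\alpha$ and $s$ be positive integers with $s-s/(8K)\leq\alpha$ and $\alpha+K^2-1\leq s$. Then a square of sidelength $(K+2)s$ can be tiled by the squares of sidelength $\alpha,\alpha+1,\dots,\alpha+K^2-1$ and $4K+4$ bricks with sidelengths in $[s/2,2s]$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha+K^2-K/2$. There are real polynomials $f$ and $g$, with quadratic parts
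\[\frac{(1-K)(x^2-y^2)+2(1+K)xy}{8}\qquad\text{and}\qquad\frac{-(1+K)(x^2-y^2)+2(1-K)xy}{8}\]
respectively, such that $f(0,0)=g(1,0)=0$ and
\begin{align}
f(x+1,y+1)-f(x,y)&=g(x,y+1)-g(x+1,y)=\alpha+\tfrac12(x+Ky),\label{e-even}\\
f(x+1,y)-f(x,y+1)&=g(x+1,y+1)-g(x,y)=\beta+\tfrac12(y-Kx).\label{e-odd}
\end{align}
Indeed, the quadratic parts produce the terms in $x$ and $y$, and the two linear coefficients of each polynomial can be chosen to produce the two constants.

Divide $[-1,K+1]^2$ into unit cells. Call a vertex $(x,y)$ \textit{even} or \textit{odd} according to the parity of $x+y$, and \textit{inner} if $0\leq x,y\leq K$. At the vertices that are not inner, redefine $f(x,y)=sx$ and $g(x,y)=sy$. Each side of a cell has one even and one odd endpoint. To the cell with lower left corner $(x,y)$ assign the rectangle
\[B_{x,y}=[f(v_1),f(v_2)]\times[g(v_3),g(v_4)],\]
where $v_1,v_2$ are the even endpoints of its left and right sides, and $v_3,v_4$ are the odd endpoints of its bottom and top sides.

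Let $0\leq x,y<K$. If $x+y$ is even, then \eqref{e-even} shows that $B_{x,y}$ is a square of sidelength $\alpha+i/2$, where $i=x+Ky$. If $x+y$ is odd, then \eqref{e-odd} shows that it is a square of sidelength $\alpha+(K^2+j)/2$, where $j=y+K(K-1-x)$. As $K$ is odd, $i$ runs once through the even integers in $[0,K^2-1]$, and $j$ runs once through the odd ones. Hence these are exactly the required squares.

Every even inner vertex can be reached from $(0,0)$, and every odd one from $(1,0)$, along at most $K$ diagonals of cells in $[0,K]^2$. Each step changes $f$, or $g$, by the sidelength of one of our squares, with the sign of the change in $x$, or $y$. So all the values that we use are integers, and they satisfy
\begin{equation}\label{e-lattice}
|f(x,y)-sx|\leq s/8,\qquad|g(x,y)-sy|\leq s/8.
\end{equation}
In particular, the other $4K+4$ rectangles are bricks with sidelengths in $[s/2,2s]$.

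It remains to show that the $B_{x,y}$ tile $Q=[-s,(K+1)s]^2$. For a vertex $v$, let $Q_v$ be the part of $Q$ in the square of sidelength $s$ centred at $sv$. It suffices to check each $Q_v$. By \eqref{e-lattice}, only the rectangles of the cells incident to $v$ meet $Q_v$, and their sides remote from $sv$ lie outside $Q_v$.

Suppose that $v$ is inner and even. Then all four of these rectangles have a side on the vertical line with abscissa $f(v)$. The two on the left meet at height $g(v-(1,0))$, and the two on the right meet at height $g(v+(1,0))$. So they cover $Q_v$ without overlap. If $v$ is inner and odd, the same argument applies with the axes exchanged. If $v$ is not inner, there are one or two rectangles. They are flush with the boundary of $Q$, and if there are two then they meet along a common line.
\end{proof}

This formation needs an unbroken run of sidelengths. Below $n_1$ some sidelengths will have been taken by Theorem \ref{r-tile}, so there we use two snug rows instead.

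\begin{lemma}\label{r-rows}
Let $X\geq2$ and $s\geq2X^6$ be integers. For $1\leq i\leq X$, let $a_i>b_i$ be integers in $[s-s/X,s]$ with $a_i+b_i=h$. Suppose that all $2X$ of them lie within $X^5$ of each other. Then the squares with these sidelengths, together with two bricks with sidelengths in $[s/2,2s]$, can pack an $(X+1)s\times h$ brick with error at most $X^{11}$. The same holds for coverings.
\end{lemma}

\begin{proof}
Order the pairs so that the $a_i$ increase in the case of a packing, and decrease in the case of a covering. Let $A_i$ and $B_i$ be the partial sums of the $a_i$ and the $b_i$, with $A_0=B_0=0$. Position the squares as
\[[A_{i-1},A_i]\times[0,a_i]\qquad\text{and}\qquad[B_{i-1},B_i]\times[a_i,h],\]
and add the bricks $[A_X,(X+1)s]\times[0,a_X]$ and $[B_X,(X+1)s]\times[a_X,h]$. Since $0\leq A_i-B_i\leq X^6\leq a_i$, we have $B_1\leq A_1\leq B_2\leq A_2\leq\cdots$. The two rows therefore meet exactly, except over the intervals $[B_i,A_i]$ with $i<X$. Over such an interval the lower row ends at height $a_i$ and the upper row begins at height $a_{i+1}$. This is a gap in the first ordering and an overlap in the second. The error is
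\[\sum_{i<X}(A_i-B_i)|a_{i+1}-a_i|\leq X^6|a_X-a_1|\leq X^{11}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{r-round}]
We first put the squares into bricks of a common horizontal length $\lambda\asymp Js$, which we call \textit{blocks}.

Suppose that $s>n_1$. Split $A$ into $m/K^2$ runs of $K^2$ consecutive integers and apply Lemma \ref{r-array} to each. This gives blocks with $\lambda=(K+2)s$ and no error. The additional bricks in them have total area $\ll ms^2/K$.

Suppose that $s\leq n_1$, and put $\lambda=(X+1)s$. Split $(s-m,s]$ into runs of $X^5$ consecutive integers. Any $3X^3$ elements of a run form at least $4X^6$ pairs, whose sums take fewer than $2X^5$ values. So some $X$ of these pairs have the same sum, and such pairs are disjoint. We repeatedly remove $X$ such pairs from $A$ and apply Lemma \ref{r-rows} to them. This gives at most $m/(2X)$ blocks, with total error at most $mX^{10}$. Fewer than $3X^3$ elements remain in each run, and so at most $3m/X^2$ remain in all. Each remaining sidelength $a$ gets its own $\lambda\times a$ block, consisting of the square and one additional brick. Altogether, the additional bricks have area $\ll ms^2/X$.

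In both cases the blocks have total area $\ll ms^2$. Their heights are at most $h$, where $h=(K+2)s$ in the first case and $h=2s$ in the second. Put $\ell=w(R)$, so that $s^{4/3}\leq\ell\leq2s^{3/2}$. We claim that
\begin{equation}\label{e-stack}
Jh\leq\ell\qquad\text{and}\qquad\lambda\ell\ll ms^2/J.
\end{equation}
If $s>n_1$, then $m\asymp s/K$, and the claim follows from $K^2=o(s^{1/3})$ and $K^3=o(s^{1/2})$. If $s\leq n_1$, then $m\asymp s/X^2$, and it follows from $X^4=o(s^{1/3})$.

Orient $R$ so that its vertical side has length $\ell$. Cut $\lambda\times\ell$ columns from its left end, and stack the blocks in them. Begin a new column whenever the next block would leave a free height of less than $s$. The free part of each column is then a brick of width at least $s$. In every column but the last, this brick has height less than $2h\leq2\ell/J$. By \eqref{e-stack}, the free parts have total area $\ll ms^2/J$. Let $\cB$ consist of them and the additional bricks inside the blocks.

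The columns have total area $\ll ms^2=o(s^3)$, so they occupy less than half of $R$. The remaining brick $R'$ has one side equal to $\ell$, and its other side is at least $\frac12\sqrt{\area(R)}\geq s^{3/2}/20\geq s^{4/3}$.
\end{proof}

\section{Exact Brick-Tiling Algorithm}\label{s-tile}
We now prove Theorem \ref{r-tile}. The Euclidean algorithm would end with very small squares, of which we have too few. Instead we use partial fractions to cut a brick into pieces whose two sides have a very large common divisor, and we tile these pieces by Lemma \ref{r-kenyon}. Repeated squares are then subdivided in different ways, as in Sprague's work \cite{sprague}. For this we need a quantitative form of Lemma \ref{r-sprague}.

\begin{lemma}\label{r-separate}
For each integer $T\geq2$ there is a product $M$ of Fibonacci numbers, with $\log M\ll T^3$, that has the following property. The $M\times M$ square has $T$ integral squarings whose sets of sidelengths $E_1,\dots,E_T$ satisfy $|E_t|\ll T^2$ and
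\begin{equation}\label{e-separate}
ue\neq u'e'\qquad\text{whenever }e\in E_t,\ e'\in E_{t'},\ t\neq t',\ u,u'\in\{1,\dots,2^T\}.
\end{equation}
\end{lemma}

\begin{proof}
Take three of the squarings in Lemma \ref{r-sprague}, and let $E$ be the set of all their sidelengths. For $j>j'$, the numerator of $F_j/F_{j'}$ in lowest terms is at least $F_j/F_{\lfloor j/2\rfloor}$, which tends to infinity with $j$. So we can fix $j_0\geq2$ such that the numbers $F_je$, with $j\geq j_0$ and $e\in E$, are pairwise distinct. Only finitely many of them are at most $1$. We can therefore fix $2F_{j_0}F_{j_0-1}$ further squarings from Lemma \ref{r-sprague} in which none of these numbers occurs.

Let $r\geq j_0+2$. The square of sidelength $F_r$ consists of a square of sidelength $F_{r-1}$, a square of sidelength $F_{r-2}$ and two $F_{r-1}\times F_{r-2}$ bricks. Each of these bricks consists of squares of sidelength $F_{r-2},F_{r-3},\dots,F_{j_0}$ and an $F_{j_0}\times F_{j_0-1}$ brick, which we cut into unit squares. Each $F_j$ with $j\geq j_0$ now occurs at most three times outside the two small bricks. Subdivide its copies by different ones of the first three squarings, and subdivide the unit squares by the further squarings, one each.

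Let $D$ be a Fibonacci number that is a common denominator for all the squarings that we fixed. After scaling by $D$, we have an integral squaring of the square of sidelength $DF_r$ by $O(r)$ squares. Each has a sidelength $F_jc$ with integers $1\leq j<r$ and $1\leq c\leq D$.

By Chebyshev's estimates there are distinct primes $r_1,\dots,r_T\ll T^2$ with $r_t\geq j_0+2$ and $F_{r_t}>2^TD$. Put $M=DF_{r_1}\cdots F_{r_T}$, and scale the squaring with $r=r_t$ to sidelength $M$ to obtain $E_t$. An equality in \eqref{e-separate} would give
\[uF_jcF_{r_{t'}}=u'F_{j'}c'F_{r_t}\]
with $j<r_t$. But $F_{r_t}$ is coprime to $F_j$ and to $F_{r_{t'}}$, so it would divide $uc\leq2^TD$. This is impossible.
\end{proof}

For a large even integer $Y$, put $T=\lceil C\log Y\rceil$, where $C$ is a large absolute constant, and take $M$ and $E_1,\dots,E_T$ from Lemma \ref{r-separate}. Let $\cP$ be the set of primes in $(Y,2Y]$ that divide no element of any $E_t$. This condition excludes only $O(T^6)$ primes, so the prime number theorem gives the second of the bounds
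\begin{equation}\label{e-primes}
\log M\ll(\log Y)^3,\qquad|\cP|\geq\frac{Y}{2\log Y}.
\end{equation}

\begin{lemma}\label{r-partial}
Let $P$ be a product of $k\geq2$ distinct primes $y_1,\dots,y_k\in\cP$, and let $p,q\in[2kP,8kP]$ be integers. Then the $Mp\times Mq$ brick has an integral squaring in which every sidelength has the form $aP/b$, with positive integers $a\leq MY^2$ and $b\leq4Y^2$.
\end{lemma}

\begin{proof}
We first tile the $p\times q$ brick, allowing repetitions. Apply Lemma \ref{r-split}(iii) to $p$ and the factors $y_i$. This cuts the brick into strips $h\times q$, where $h=xP/y_i$ for some $i$ and some integer $x\in[Y/2,Y]$.

For such a strip we have $P/4\leq h\leq P$, so $2kh\leq q\leq32kh$. Moreover, $h$ is the product of the $k$ pairwise coprime integers $x$ and $y_j$ ($j\neq i$). Apply Lemma \ref{r-split}(iii) to $q$ and these factors. This cuts the strip into bricks $h\times(x'h/g)$, where $g$ is one of the factors and $x'\in[Y/2,Y]$. Each is a $g\times x'$ brick scaled by $h/g$. By Lemma \ref{r-kenyon}, it is tiled by $O(\log Y)$ squares of sidelength $zh/g$, with integers $z\leq Y$.

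Say that these squares have \textit{type} $I=\{i\}$ if $g=x$, and type $I=\{i,j\}$ if $g=y_j$. Writing $y_I=\prod_{l\in I}y_l$, a square of type $I$ has sidelength $uP/y_I$, where $u=z$ or $u=zx$. Thus $u\leq Y^2$, and $u$ has no prime factor greater than $Y$. Each type arises from at most $2\cdot136^2$ bricks. If $C$ is large enough, there are therefore at most $T$ squares of each type, and $Y^2\leq2^T$.

Now scale by $M$, and subdivide the $t$-th square of each type by the $t$-th squaring of Lemma \ref{r-separate}. The resulting sidelengths are the integers $ueP/y_I$ with $e\in E_t$, and they have the stated form. Such an integer is divisible by $y_l$ if and only if $l\notin I$, so different types give different sidelengths. Within one type, the sidelengths are distinct by \eqref{e-separate}.
\end{proof}

Lemma \ref{r-partial} applies only to $M$-divisible bricks. We reduce to that case one Fibonacci factor at a time.

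\begin{lemma}\label{r-raise}
There is an absolute constant $c$ with the following property. Let $F=F_j\geq2$, let $\cB$ be a nonempty finite collection of bricks of width at least $L$, and let $\cF$ be a set of integers with
\[|\cF|+\area(\cB)/L^2\leq L/F^c.\]
Then the bricks of $\cB$ can be tiled by $F$-divisible bricks together with squares whose sidelengths are pairwise distinct integers outside $\cF$. All the pieces have width at least $L/F^c$.
\end{lemma}

\begin{proof}
Put $F'=F_{j+1}$, so that $F'\leq2F$ and $\gcd(F,F')=1$. Let
\[\mu=2\cdot112\cdot139\cdot F,\qquad L_i=L/(6\mu^i)\quad(i=1,2,3).\]
The hypothesis implies that $L\geq F^c$. So if $c$ is large, each $L_i$ exceeds any fixed power of $\mu$.

By Lemma \ref{r-split}(ii), we can cut the bricks into smaller ones whose sidelengths lie in $[L_1,4L_1]$ and are congruent to $1$ modulo $\mu$. In a corner of each such $p\times q$ brick, place a square of sidelength $z\in[L_1/4,L_1/2]$ with $z\equiv1\pmod\mu$. This leaves a $(p-z)\times q$ brick and a $z\times(q-z)$ brick. Up to rotation, each has the form $h\times v$, with $\mu\mid h$ and $h,v\geq L_1/4$.

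As $112$ and $139$ are coprime, we can write $v=112v_1+139v_2$ with integers $v_1,v_2\geq v/300$. By Lemma \ref{r-split}(ii), $v_1$ and $v_2$ are sums of integers $b\in[L_2,4L_2]$ with $b\equiv F'\pmod F$. Likewise, for each $\sigma\in\{112,139\}$, the integer $h/(2\sigma F)$ is a sum of integers $a\in[L_3,4L_3]$ with $a\equiv1\pmod F$. This cuts the $h\times v$ brick into bricks of the form $2\sigma Fa\times\sigma b$.

For each of these, write $2a=d_1+d_2$ with $d_i\in[a/2,3a/2]$ and $d_i\equiv1\pmod F$. Cut the brick into the four bricks
\[\sigma Fd_i\times\sigma F'd_i\qquad\text{and}\qquad\sigma Fd_i\times\sigma(b-F'd_i)\qquad(i=1,2).\]
This is possible because $F'd_i\leq12FL_3\leq b/2$. The bricks of the second kind are $F$-divisible. By Lemma \ref{r-fibonacci}, those of the first kind have squarings with sets of sidelengths $d_iS$, where $S$ is a set of $O(F)$ positive integers depending only on $\sigma$ and $F$.

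Whatever choices we make, every piece has width at least $L_3/2\geq L/F^{c_1}$, for an absolute constant $c_1$. So the number of sidelengths that belong to $\cF$ or are already in use never exceeds $N=F^{2c_1-c}L$. We make the choices of $z$ and $d_1$ one after another. Each time there are at least $L/F^{c_1+1}$ candidates. At most $N$ values of $z$ are unavailable. At most $2|S|N$ values of $d_1$ put an unavailable sidelength in $d_1S\cup d_2S$, and at most $|S|^2$ values make $d_1S$ meet $d_2S$. If $c$ is large enough, a valid candidate always remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{r-tile}]
Here $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in $B$ and $\cF$. Take $Y=2\lceil\exp((\log L)^{1/4})\rceil$. Then $Y=L^{o(1)}$, and $M=L^{o(1)}$ by \eqref{e-primes}.

First cut $B$ into bricks with sidelengths in $[L,2L]$, so that no square used later is larger than $2L$. Every piece produced below has width at least $L^{1-o(1)}$, regardless of the choices made. By comparison of areas, there are never more than $L^{o(1)}\area(B)/L^2$ pieces. This gives the required bounds on the number and size of the squares. By \eqref{e-tile}, it also shows that at most $L^{1-\varepsilon/2}$ sidelengths are ever \textit{unavailable}, meaning that they belong to $\cF$ or are already in use.

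Go through the Fibonacci factors $F\geq2$ of $M$ in turn. If $G$ is the product of the factors already treated, the untiled bricks are $G$-divisible. Scale them by $1/G$, apply Lemma \ref{r-raise} while forbidding those integers $z$ for which $Gz$ is unavailable, and scale back. The untiled bricks are now $GF$-divisible, and our lower bound for their widths has dropped by a factor $F^c$. The hypothesis of the lemma holds each time, since its left side is at most $L^{1-\varepsilon+o(1)}$ and its right side is $L^{1-o(1)}$. At the end, the untiled bricks are $M$-divisible and have width at least $ML'$, where $L'=L/M^{c+1}=L^{1-o(1)}$.

Let $k$ be the largest integer with $4k(2Y)^k\leq L'$. Then $2\leq k\leq(\log L)^{3/4}$ and $Y^k=L^{1-o(1)}$. All products of $k$ distinct primes from $\cP$ lie in $[Y^k,2^kY^k)$. So for some $P_0=2^iY^k$ with $0\leq i<k$, the number of these products in $[P_0,2P_0)$ is at least
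\begin{equation}\label{e-products}
\frac1k\binom{|\cP|}{k}\geq\frac1k\Big(\frac{Y}{2k\log Y}\Big)^k=L^{1-o(1)}.
\end{equation}
By Lemma \ref{r-split}(i), we can cut the untiled bricks into bricks $Mp\times Mq$ with $p,q\in[4kP_0,8kP_0]$. We tile these one at a time by Lemma \ref{r-partial}, which applies with any of the products $P\in[P_0,2P_0)$. The sidelengths are at least $P_0/(4Y^2)=L^{1-o(1)}$.

A given integer has the form $aP/b$, with $a\leq MY^2$ and $b\leq4Y^2$, for at most $4MY^4$ values of $P$. Hence the unavailable sidelengths rule out at most $4MY^4L^{1-\varepsilon/2}$ products. By \eqref{e-products}, for each brick there is a product $P$ whose squaring uses only available sidelengths.
\end{proof}

We close with two further consequences of Theorem \ref{r-tile}. The second is the analogue for the quadrant of the theorem of Henle and Henle \cite{henle} for the plane.

\begin{cor}\label{r-extra}
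\leavevmode
\begin{enumerate}[(i)]
\item Let $0<\varepsilon<1$. If $a$ is sufficiently large and $a\leq b\leq a^{2-\varepsilon}$, then the $a\times b$ brick has an integral squaring by more than one square.
\item The quadrant $[0,\infty)^2$ can be tiled using exactly one square of each positive integer sidelength.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{r-tile} with $L=\lfloor a/3\rfloor$, $\cF=\emptyset$ and $\varepsilon/2$ in place of $\varepsilon$.

For (ii), we use Theorem \ref{r-tile} with $\varepsilon=1/8$. For a large $L$, it gives an integral squaring of $[0,L]^2$ by at most $L^{1/4}$ squares. Given such a squaring, let $z\leq L^{1/4}+1$ be the least unused sidelength. Place this square with its lower left corner at $(2L,L)$. The rest of $[L,4L]\times[0,4L]$ is a pinwheel of four bricks of width at least $L$. Tile these and $[0,L]\times[L,4L]$ in turn, avoiding the sidelengths already used. This extends the squaring to $[0,4L]^2$, with at most $L^{1/4}+16L^{1/8}\leq(4L)^{1/4}$ squares. Repeating this step tiles the quadrant and uses every sidelength.
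\end{proof}

\end{document}
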